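# Asymptotic freeness of Clifford-invariant random matrices: self-dual codes, flatness and the Pauli algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Clifford group is the normalizer of the Pauli matrices in $U(2^n)$. It is finite up to phases, and its moments agree with those of the unitary group only up to order three. We determine, at all orders, the effect of a uniform Clifford conjugation on deterministic matrices. Voiculescu's asymptotic freeness theorem holds for a family of matrices if and only if the Pauli coefficients of its centered polynomials tend uniformly to zero. Arbitrary bounded families become free with amalgamation over an algebra generated by Pauli matrices. As consequences, Clifford conjugation makes extensive local Hamiltonians free, and two layers of $\mathsf T$ gates, of arbitrarily slowly growing size, are enough to make all matrices free, whereas one layer never is. The proofs use the duality between the Clifford group and self-dual codes: the contribution of each code is written as a product of contractions, one of which is small.

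**Keywords:** asymptotic freeness, Clifford group, Schur–Weyl duality, self-dual codes, amalgamation.

## 1. Introduction

This article deals with matrices which are rotated by a uniform element of the Clifford group instead of a Haar unitary matrix. We give a necessary and sufficient condition for this rotation to produce freeness, and we describe the limit when the condition fails.

### 1.1. Short reminder about freeness and the Clifford group

Throughout, $N=2^n$, $\mathrm{tr}=\frac1N\mathrm{Tr}$ and $X^\circ=X-\mathrm{tr}(X)1$. A *family* $\mathbf A=(A_i)_{i\in I}$ is a collection of sequences of deterministic matrices of size $N$, each bounded in operator norm, such that $\mathrm{tr}\,Q(\mathbf A)$ converges for every $*$-polynomial $Q$. We omit the index $n$.

Let $U$ be a random unitary matrix. The families $\mathbf A$ and $U\mathbf BU^*$ are *asymptotically free* if the normalized trace of any alternating product of matrices $Q(\mathbf A)^\circ$ and $UR(\mathbf B)^\circ U^*$ tends to zero in probability.

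**Theorem 1.1** (Voiculescu [20, 21]). *If $U_1,U_2,\dots$ are independent Haar unitary matrices, then any family $\mathbf A$ and $U_1,U_2,\dots$ converge jointly to the free product of the limit of $\mathbf A$ with free Haar unitaries. In particular, $\mathbf A$ and $U_1\mathbf BU_1^*$ are asymptotically free for any family $\mathbf B$.*

The Clifford group is the usual substitute for $U(N)$ in quantum information theory, where these traces are called out-of-time-order correlators. A uniform element $g$ is described by $O(\log^2N)$ bits. Its moments are those of a Haar unitary up to order three [22], but not at order four [24]. Hence the link between designs and freeness [10] gives only the first orders.

In fact Theorem 1.1 is false for this group. If $P$ and $Q$ are Pauli matrices, then $P$ and $gQg^*$ commute or anticommute. The commutant is known at all orders [11, 4], yet, to our knowledge, Clifford correlators have been analysed only for Pauli observables or with at most four copies of the group: see [18, 14] and, recently, [8]. A similar study for matchgates is in [23]. Our goal is to find out *which matrices become free under Clifford conjugation, and what replaces freeness for the others.*

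### 1.2. Layout of the article

#### 1.2.1. Codes and moments

In Section 2 we recall the duality with self-dual codes and show how to read such a code from left to right. Section 3 contains the main estimate.

**Result 1.** *Consider a word of length $k$ in independent Clifford matrices, their inverses and deterministic contractions. Its normalized trace is $O_k(\delta+1/N)$ in $L^2$, where $\delta$ is the largest Pauli coefficient of a contraction standing between a Clifford matrix and its inverse (Theorem 3.1).*

#### 1.2.2. Flatness and freeness

A family is *flat* if the Pauli coefficients of each of its centered polynomials tend uniformly to zero.

**Result 2.** *Theorem 1.1 holds for a family $\mathbf A$ and uniform Clifford matrices if and only if $\mathbf A$ is flat. Any two flat families are made free by a Clifford conjugation (Theorems 4.1 and 4.2).*

**Result 3.** *Without any flatness assumption, Clifford conjugation produces freeness with amalgamation over an algebra generated by Pauli matrices. This determines all the limiting mixed moments in terms of the action of the Clifford matrices on this algebra (Theorem 5.2).*

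#### 1.2.3. Examples

**Result 4.** *If $H$ and $H'$ are normalized local Hamiltonians with limiting spectral laws $\mu$ and $\nu$, the spectral law of $H+gH'g^*$ converges to $\mu\boxplus\nu$ (Theorem 6.1).*

**Result 5.** *Three independent Clifford matrices separated by two layers of $m$ gates $\mathsf T$ make all families free if and only if $m\to\infty$. No circuit with one layer does so (Theorem 6.2 and Remark 6.1).*

Result 3 is an analogue of the freeness over the diagonal of permutation-invariant matrices [2]. Result 2 can be compared with the theorem of Bittel and Leone [5] on the Clifford orbits of *states* with large stabilizer entropy. Result 5 gives ensembles which are liberating in the spirit of Anderson and Farrell [1]; approximate designs with few non-Clifford gates were built in [12].

Regarding methods, the integration formula is the Weingarten calculus [7]. Bounding a sum by a product of operators is an idea used for pairings by Buchholz [6] and for graphs by Mingo and Speicher [16]. The bases of Lemma 2.2 come from the trellis theory of codes [13].

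### 1.3. Basic definitions on Pauli matrices

Rows and columns are indexed by $\mathsf B=\mathbb F_2^n$. The operator norm is $\|X\|$, and $\|X\|_2^2=\mathrm{tr}(X^*X)$.

1. **Pauli strings.** The $N^2$ tensor products of $1,\sigma_x,\sigma_y,\sigma_z$ form an orthonormal basis $\mathsf P$ of self-adjoint unitaries. Up to phases, they are the maps $e_x\mapsto(-1)^{b\cdot x}e_{x+a}$. They are labelled by $\mathbb F_2^{2n}$, and $P_uP_v=(-1)^{[u,v]}P_vP_u$ for a symplectic form $[\cdot,\cdot]$.

2. **Pauli coefficients.** We set
$$\|X\|_{\mathsf P}=\max_{P\in\mathsf P}|\mathrm{tr}(XP)|,\qquad \Phi(X)=\sum_{P\in\mathsf P}|\mathrm{tr}(XP)|^4\ \geq\ \|X\|_{\mathsf P}^4 .$$
The norm $\|\cdot\|_{\mathsf P}$ is unchanged by taking the adjoint, and by multiplying on either side by a Pauli string. Since $\mathrm{tr}(XP_vX^*P_v)=\sum_u|\mathrm{tr}(XP_u)|^2(-1)^{[u,v]}$, Parseval's identity gives
$$\Phi(X)=N^{-2}\sum_{P\in\mathsf P}|\mathrm{tr}(XPX^*P)|^2. \tag{1}$$

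3. **Heavy part.** Let $P_1(X),P_2(X),\dots$ be the strings listed by decreasing $|\mathrm{tr}(XP)|$, ties being broken by a fixed order. Let $H_J(X)$ be the conditional expectation of $X$ onto the algebra generated by the first $J$ of them. It retains at most $2^J$ terms of the Pauli expansion of $X$, and
$$\|H_J(X)\|\le\|X\|,\qquad \|X-H_J(X)\|_{\mathsf P}\le J^{-1/2}\|X\|. \tag{2}$$

4. **Clifford group.** It consists of the unitaries $g$ such that $gPg^*\in\pm\mathsf P$ for all $P\in\mathsf P$. Conjugation by $g$ preserves $\|\cdot\|_{\mathsf P}$. The action on labels maps the group onto $Sp_{2n}(\mathbb F_2)$. The letters $g,g_1,g_2,\dots$ denote independent uniform elements of the group modulo phases, with one representative fixed in each class. This choice plays no role.

5. **Words and pinches.** A *word* of length $k\geq1$ is a product
$$W=U_1X_1U_2X_2\cdots U_kX_k,\qquad U_t=g_{j_t}^{\epsilon_t},\quad\epsilon_t=\pm1 .$$
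An index $t<k$ is a *pinch* if $j_{t+1}=j_t$ and $\epsilon_{t+1}=-\epsilon_t$. We set
$$\delta(W)=\max\Big(\frac1N,\ \max_{t\text{ pinch}}\|X_t\|_{\mathsf P}\Big).$$

## 2. The duality with self-dual codes

### 2.1. Duality and integration

A *code* is a subspace $C$ of $\mathbb F_2^m$. It is *self-dual* if $C=C^\perp$. For $x\in\mathsf B^m$, we write $x\in C^n$ if, for each $\ell\le n$, the $\ell$-th bits of $x_1,\dots,x_m$ form an element of $C$. The indicator function of $C^n$ is denoted by $1_C$ and is seen as a vector of $(\mathbb C^N)^{\otimes m}$.

Let $\Sigma_q$ be the set of $q$-dimensional subspaces of $\mathbb F_2^q\oplus\mathbb F_2^q$ which contain the all-ones vector and whose elements $(a,b)$ have Hamming weights satisfying $|a|\equiv|b|\pmod4$. Since $|a+a'|\equiv|a|+|a'|+2\,a\cdot a'\pmod 4$, these codes are self-dual. The link between the Clifford group and such codes goes back to works such as [17]. We use it in the following form.

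**Theorem 2.1** (Gross, Nezami and Walter [11, Theorem 4.3]). *If $n\geq q-1$, the vectors $1_C$, $C\in\Sigma_q$, form a basis of the subspace of $(\mathbb C^N)^{\otimes2q}$ fixed by $h^{\otimes q}\otimes\bar h^{\otimes q}$ for every Clifford matrix $h$.*

Consider $2k$ positions $t$, each with a color $j_t$ and a sign $\epsilon_t$, such that every color carries as many signs $+$ as signs $-$. Let $g^{[t]}$ be $g_{j_t}$ if $\epsilon_t=+1$, and its complex conjugate otherwise.

Let $\Sigma$ be the set of codes of length $2k$ which are direct sums of one code for each color. A color with $2q$ positions contributes an element of $\Sigma_q$, whose first $q$ coordinates are placed at the positive positions. These codes are self-dual, and $d(C,C')=k-\dim(C\cap C')$ is a distance on $\Sigma$.

**Proposition 2.1.** *If $N\geq2^{3k+2}$, there are numbers $w(C,C')$ such that, for all $u,v\in\mathsf B^{2k}$,*
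$$\mathbb E\prod_{t=1}^{2k}g^{[t]}_{u_tv_t}=N^{-k}\sum_{C,C'\in\Sigma}w(C,C')1_C(u)1_{C'}(v),\qquad\sum_{C,C'\in\Sigma}|w(C,C')|N^{d(C,C')}\le2^{8k^2}.$$

*Proof.* By independence and Theorem 2.1, $\mathbb E\bigotimes_tg^{[t]}$ is the orthogonal projection onto the span of the $1_C$, $C\in\Sigma$. Their Gram matrix is $N^k(1+\Delta)$, where $\Delta$ has zero diagonal and $\Delta(C,C')=N^{-d(C,C')}$ otherwise. The first formula thus holds with $w=(1+\Delta)^{-1}$.

Let $\theta=2^{3k+2}\le N$. By the triangle inequality, the norm
$$|||M|||=\max_C\sum_{C'}|M(C,C')|(N/\theta)^{d(C,C')}$$
is submultiplicative. A code at distance $d$ from $C$ is specified by $d$ linear forms on $C$ and $d$ vectors of $\mathbb F_2^{2k}$, so there are at most $2^{3kd}$ of them. Hence $|||\Delta|||\le\sum_{d\geq1}4^{-d}=1/3$ and $|||w|||\le3/2$. Since $d\le k$ and $|\Sigma|\le2^{2k^2}$, the second sum is at most $\frac32\,2^{2k^2}\theta^k\le2^{8k^2}$. ∎

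The next lemma allows us to exchange one code for another.

**Lemma 2.1.** *Let $C,C'\in\Sigma$, and let $a,b$ be independent and uniform in $(C')^n$. Then*
$$1_{C'}(v)=N^{d(C,C')}\,\mathbb E_{a,b}\big[(-1)^{b\cdot(v+a)}1_C(v+a)\big].$$

*Proof.* Since $C'$ is self-dual, averaging over $b$ turns the bracket into $1_{C\cap C'}(v+a)$. The average of this over $a$ vanishes if $v\notin(C')^n$, and equals $(|C\cap C'|/|C'|)^n=N^{-d(C,C')}$ otherwise. ∎

### 2.2. Reading a code from left to right

Fix $C\in\Sigma$. The *start* and the *end* of a nonzero vector are its first and last nonzero positions.

**Lemma 2.2.** *The code $C$ has a basis $c_1,\dots,c_k$, each vector being supported on a single color, whose starts and ends are $2k$ distinct positions.*

*Proof.* In each summand, choose a basis which minimizes the sum of the differences between ends and starts. If two vectors had the same start, replacing the one which ends last by their sum would decrease this quantity. Thus the starts are distinct, and likewise the ends. If $c_i$ ended where $c_j$ starts, with $i=j$ allowed, we would have $c_i\cdot c_j=1$. This contradicts self-duality. ∎

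Every position is therefore either a start or an end. Position $1$ is a start and position $2k$ is an end. Let $I_t$ be the set of $i$ such that $\mathrm{start}(c_i)\le t<\mathrm{end}(c_i)$, so that $I_0=I_{2k}=\emptyset$.

**Definition 2.1.** For $x\in\mathsf B$, the matrix $D_t(x)$ has rows indexed by $\mathsf B^{I_{t-1}}$ and columns indexed by $\mathsf B^{I_t}$. An entry equals $1$ if its row and column indices are restrictions of a common $z\in\mathsf B^{I_{t-1}\cup I_t}$ with $\sum_ic_i(t)z_i=x$. The other entries equal $0$.

The elements of $C^n$ are parametrized bijectively by $z\in\mathsf B^k$ through $x_t=\sum_ic_i(t)z_i$. Hence
$$1_C(x)=D_1(x_1)D_2(x_2)\cdots D_{2k}(x_{2k}). \tag{3}$$
If $t$ is a start, the map $z\mapsto(z|_{I_{t-1}},\sum_ic_i(t)z_i)$ is a bijection from $\mathsf B^{I_t}$ onto $\mathsf B^{I_{t-1}}\times\mathsf B$. A symmetric statement holds for an end. This gives
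$$\begin{aligned}
&D_t(x)D_t(x')^*=\delta_{x,x'}1,&&\textstyle\sum_xD_t(x)^*D_t(x)=1&&\text{if $t$ is a start},\\
&D_t(x)^*D_t(x')=\delta_{x,x'}1,&&\textstyle\sum_xD_t(x)D_t(x)^*=1&&\text{if $t$ is an end}.
\end{aligned} \tag{4}$$

We call $t$ a *peak* if $t$ is a start and $t+1$ is an end. Pauli coefficients enter through the following lemma.

**Lemma 2.3.** *Let $t$ be a peak, let $\|X\|\le1$, and let*
$$K=\frac1N\sum_{y,y'\in\mathsf B}X_{yy'}D_t(y)D_{t+1}(y').$$
*Then $\|K\|\le\max(\|X\|_{\mathsf P},1/N)$. If $t$ and $t+1$ have different colors, then $\|K\|\le1/N$.*

*Proof.* Let $t$ be the start of $c_i$ and $t+1$ the end of $c_j$. The matrix $K$ is block diagonal with respect to the variables $z_\ell$, $\ell\in I_t\setminus\{i,j\}$. Fix these variables, and let $a$ and $a'$ be their contributions to $\sum_\ell c_\ell(t)z_\ell$ and $\sum_\ell c_\ell(t+1)z_\ell$.

If $i=j$, the block is the scalar $\frac1N\sum_zX_{a+z,a'+z}$. Up to a phase, this is a Pauli coefficient of $X$.

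If $i\neq j$, the supports of $c_i$ and $c_j$ can meet only at $t$ and $t+1$. The relation $c_i\cdot c_j=0$ then reads $c_j(t)=c_i(t+1)$. Call this number $\lambda$. The block has row index $z_j$, column index $z_i$, and entries
$$\frac1N\,X_{a+z_i+\lambda z_j,\ a'+\lambda z_i+z_j}.$$

- If $\lambda=0$, it is $1/N$ times the transpose of $X$, with rows and columns permuted. Its norm is at most $1/N$.
- If $\lambda=1$, its entries depend only on $z_i+z_j$, so it is a convolution operator on $\mathsf B$. Its eigenvalues $\frac1N\sum_z(-1)^{b\cdot z}X_{a+z,a'+z}$ are Pauli coefficients of $X$ up to phases. Its norm is at most $\|X\|_{\mathsf P}$.

Finally, if the colors of $t$ and $t+1$ differ, then $c_i(t+1)=0$. This forces $i\ne j$ and $\lambda=0$. ∎

## 3. Moments of words in Clifford matrices

### 3.1. The main estimate

**Theorem 3.1.** *Let $W$ be a word of length $k$ whose letters $X_1,\dots,X_k$ are deterministic contractions. Then*
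$$\mathbb E\,|\mathrm{tr}\,W|^2\le2^{10k^2}\,\delta(W)^2 .$$

*Proof.* Write $\delta=\delta(W)$. If $N<2^{3k+2}$, the right-hand side is at least $1$ and there is nothing to prove. Suppose then that $N\geq2^{3k+2}$.

We have $\overline{\mathrm{tr}\,W}=\mathrm{tr}(U_{k+1}X_{k+1}\cdots U_{2k}X_{2k})$, where $U_{k+t}=U_{k+1-t}^{-1}$, $X_{k+t}=X_{k-t}^*$ for $t<k$, and $X_{2k}=X_k^*$. The letters at the pinches of this second word also satisfy $\|X_t\|_{\mathsf P}\le\delta$. Let $t^+$ be the image of $t$ under the permutation $(1,\dots,k)(k+1,\dots,2k)$. Then
$$|\mathrm{tr}\,W|^2=N^{-2}\sum_{x,y\in\mathsf B^{2k}}\prod_{t=1}^{2k}(U_t)_{x_ty_t}(X_t)_{y_tx_{t^+}}.$$
Put $(u_t,v_t)=(x_t,y_t)$ if $\epsilon_t=+1$, and $(u_t,v_t)=(y_t,x_t)$ otherwise. Then $(U_t)_{x_ty_t}=g^{[t]}_{u_tv_t}$, and Proposition 2.1 gives $\mathbb E|\mathrm{tr}\,W|^2=\sum_{C,C'}w(C,C')\Theta(C,C')$, with
$$\Theta(C,C')=N^{-k-2}\sum_{x,y}1_C(u)1_{C'}(v)\prod_{t=1}^{2k}(X_t)_{y_tx_{t^+}}.$$
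It is enough to prove that
$$|\Theta(C,C')|\le N^{d(C,C')}\delta^2. \tag{5}$$
We do so for arbitrary contractions $X_1,\dots,X_{2k}$ such that $\|X_t\|_{\mathsf P}\le\delta$ at the pinches of both words.

*Reduction to $C=C'$.* Apply Lemma 2.1 and change $v$ into $v+a$. Each $v_t$ is the row or the column index of one letter. Shifting this index and inserting the sign $(-1)^{b_t\cdot v_t}$ multiplies the letter by a Pauli string, up to a phase. This preserves both $\|\cdot\|$ and $\|\cdot\|_{\mathsf P}$. Thus $N^{-d(C,C')}\Theta(C,C')$ is an average of quantities $\Theta(C,C)$ whose letters satisfy the same hypotheses.

*A product of contractions.* We use two copies of the matrices of Definition 2.1, one for $u$ and one for $v$. Set
$$\begin{aligned}
&F_t(x)=D_t(x)\otimes1,&&G_t(y)=1\otimes D_t(y)&&\text{if }\epsilon_t=+1,\\
&F_t(x)=1\otimes D_t(x),&&G_t(y)=D_t(y)\otimes1&&\text{if }\epsilon_t=-1,
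\end{aligned}$$
each identity having the size required by the product in which it appears. With $e_{xy}$ the matrix units of $M_N(\mathbb C)$, define
$$\widetilde U_t=N^{-1/2}\sum_{x,y}e_{xy}\otimes F_t(x)G_t(y).$$
By (4), $\widetilde U_t\widetilde U_t^*=1$ if $t$ is a start, and $\widetilde U_t^*\widetilde U_t=1$ if $t$ is an end. Let the letters act on the first tensor factor. By (3), $\Theta(C,C)=LR$, where
$$L=(\mathrm{tr}\otimes\mathrm{id})(\widetilde U_1X_1\cdots\widetilde U_kX_k),\qquad R=(\mathrm{tr}\otimes\mathrm{id})(\widetilde U_{k+1}X_{k+1}\cdots\widetilde U_{2k}X_{2k}).$$
Here $L$ is a row vector and $R$ is a column vector. The map $\mathrm{tr}\otimes\mathrm{id}$ averages diagonal blocks, so it does not increase norms.

*Each peak gives a factor $\delta$.* Let $t\neq k$ be a peak. We have
$$\widetilde U_tX_t\widetilde U_{t+1}=\sum_{x,x'}e_{xx'}\otimes F_t(x)\,K\,G_{t+1}(x'),\qquad K=\frac1N\sum_{y,y'}(X_t)_{yy'}G_t(y)F_{t+1}(y').$$
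By (4), the block column $(F_t(x))_x$ and the block row $(G_{t+1}(x'))_{x'}$ have norm $1$. Hence $\|\widetilde U_tX_t\widetilde U_{t+1}\|\le\|K\|$.

- Suppose that $\epsilon_t=\epsilon_{t+1}$. Then $G_t$ and $F_{t+1}$ act on different copies and can be interchanged. So $NK$ is the product of the block row $(F_{t+1}(y'))_{y'}$, the transpose of $X_t$, and the block column $(G_t(y))_y$. By (4), $\|K\|\le1/N$.
- Suppose that $\epsilon_t=-\epsilon_{t+1}$. Then they act on the same copy, and Lemma 2.3 applies. Either the colors differ and $\|K\|\le1/N$, or $t$ is a pinch and $\|K\|\le\delta$.

In all cases $\|\widetilde U_tX_t\widetilde U_{t+1}\|\le\delta$.

*Conclusion.* If there is a peak $t<k$ and a peak $t>k$, then $\|L\|\le\delta$ and $\|R\|\le\delta$, and (5) follows.

Otherwise, recall that position $1$ is a start, that position $2k$ is an end, and that there are exactly $k$ starts. This forces $1,\dots,k$ to be starts and $k+1,\dots,2k$ to be ends. By (4), the row vectors $D_1(u_1)\cdots D_k(u_k)$, $u\in\mathsf B^k$, are then orthonormal. Therefore
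$$\|L\|^2=N^{-k-2}\prod_{t=1}^k\sum_{y,x}|(X_t)_{yx}|^2\le N^{-2}.$$
The same bound holds for $R$. Hence $|\Theta(C,C)|\le N^{-2}\le\delta^2$. ∎

**Remark 3.1.** The power of $\delta(W)$ cannot be improved: $\mathbb E|\mathrm{tr}\,g|^2=N^{-2}$, and $\mathrm{tr}(gXg^*)=\|X\|_{\mathsf P}$ when $X$ is a positive scalar.

### 3.2. A lower bound

Large Pauli coefficients are always detected by a commutator.

**Proposition 3.1.** *Let $n\geq2$, and let $X,Y$ be traceless contractions. Then*
$$\mathbb E\,\big|\mathrm{tr}(X\,gYg^*\,X^*\,gY^*g^*)\big|^2\geq\Phi(X)\Phi(Y)-7N^{-2}.$$

*Proof.* Let $p(u)=|\mathrm{tr}(XP_u)|^2$ and $q(v)=|\mathrm{tr}(YP_v)|^2$. These functions vanish at $0$ and have sum at most $1$. Let $\gamma\in Sp_{2n}(\mathbb F_2)$ be the image of $g$.

Up to a phase, $g$ has the same law as $Pg$, with $P$ an independent uniform string. Expand $Y$ and $Y^*$ in the Pauli basis. Averaging the trace over $P$ keeps only the terms in which the two strings are equal, and gives
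$$\Xi=\sum_{u,v}p(u)q(v)(-1)^{[u,\gamma v]}.$$
By Jensen's inequality, the left-hand side in the statement is at least $\mathbb E\,\Xi^2$. The diagonal terms of $\Xi^2$ add up to $\Phi(X)\Phi(Y)$. It remains to bound $\mathbb E(-1)^{[u,\gamma v]+[u',\gamma v']}$ for nonzero vectors with $(u,v)\ne(u',v')$.

Replacing $\gamma$ by its inverse if necessary, we may suppose that $v\neq v'$. By Witt's theorem, given $\gamma v=z$, the vector $\gamma v'$ is uniform on the affine hyperplane $\{z':[z,z']=[v,v']\}$ deprived of at most two points. The character $(-1)^{[u',\cdot]}$ sums to zero on this hyperplane unless $z=u'$. Hence the expectation has modulus at most
$$\frac1{N^2-1}+\frac2{N^2/2-2}\le\frac7{N^2}.\qquad∎$$

## 4. Clifford invariance, flatness and freeness

**Definition 4.1.** A family $\mathbf A$ is *flat* if $\|Q(\mathbf A)^\circ\|_{\mathsf P}\to0$ for every $*$-polynomial $Q$.

When $\|X\|_2=1$, the number $-\log\Phi(X)$ is the operator stabilizer entropy of order two [9]. Since $\|X\|_{\mathsf P}^4\le\Phi(X)\le\|X\|_{\mathsf P}^2\|X\|_2^2$, flatness means that this entropy diverges for every centered polynomial with a nonzero limit.

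**Theorem 4.1.** *Let $\mathbf A$ and $\mathbf B$ be two families.*

1. *If both are flat, then $\mathbf A$ and $g\mathbf Bg^*$ are asymptotically free.*
2. *If $\mathbf A$ and $g\mathbf Bg^*$ are asymptotically free, then $\|Q(\mathbf A)^\circ\|_{\mathsf P}\,\|R(\mathbf B)^\circ\|_{\mathsf P}\to0$ for all $*$-polynomials $Q$ and $R$.*

*Proof.* Consider an alternating product of centered polynomials which involves $\mathbf B$. If it begins with a polynomial in $\mathbf A$, move this factor to the end, which does not change the trace. We obtain a word with bounded letters, and the letters at its pinches are centered polynomials. The first assertion follows from Theorem 3.1.

For the second, let $X$ and $Y$ be constant multiples of $Q(\mathbf A)^\circ$ and $R(\mathbf B)^\circ$ which are contractions. The trace in Proposition 3.1 is bounded and tends to zero in probability. Hence $\Phi(X)\Phi(Y)\to0$. ∎

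We obtain the Clifford form of Theorem 1.1.

**Theorem 4.2.** *For any family $\mathbf A$, the following assertions are equivalent:*

1. *$\mathbf A$ is flat;*
2. *the normalized trace of every $*$-polynomial in $\mathbf A,g_1,g_2,\dots$ converges in probability to its value in the free product of the limit of $\mathbf A$ with free Haar unitaries;*
3. *$\mathbf A$ and $g\mathbf Ag^*$ are asymptotically free.*

*Proof.* Suppose that $\mathbf A$ is flat, and consider a word whose letters are polynomials in $\mathbf A$. At each pinch, write $X_t=X_t^\circ+\mathrm{tr}(X_t)1$. In a term containing a scalar, two Clifford matrices cancel and the word becomes shorter. By induction on the length, the trace of the word is a linear combination of traces of polynomials in $\mathbf A$ and of traces of words centered at all their pinches. The coefficients converge, and the traces of the second kind tend to zero in $L^2$ by Theorem 3.1. The same recursion computes the trace in the free product, where words centered at their pinches have trace zero. This proves the second assertion.

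The second assertion implies the third, because conjugation by a free Haar unitary produces a free copy of an algebra. The third implies the first by Theorem 4.1, applied with $\mathbf B=\mathbf A$ and $R=Q$. ∎

**Remark 4.1.** Flatness of only one of the two families is not enough in Theorem 4.1. Let $A$ be a Clifford matrix with $A^2=1$, and let $P$ be a Pauli string. Then $(PA)^2=P\cdot APA$ is a multiple of a string, and $(PA)^8=1$. For two free centered symmetries, the trace of this product would be zero. Taking for $A$ the $n$-th tensor power of the Hadamard gate gives a flat family which is not asymptotically free from any Pauli string other than the identity. The next section covers such cases.

## 5. Freeness over the Pauli algebra

### 5.1. Letters which depend on the Clifford matrices

A *query* consists in choosing $j$ and a Pauli string $P$, as a function of the previous answers, and in revealing $g_jPg_j^*$ or $g_j^*Pg_j$.

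**Theorem 5.1.** *Let $W$ be a word of length $k$ whose letters are contractions determined by the answers to $m$ queries. Then*
$$\mathbb E\,|\mathrm{tr}\,W|^2\le4^{mk}\,2^{10k^2}\,\mathbb E\,\delta(W)^2 .$$

*Proof.* The bound is trivial if $n\le m$, so let $n>m$. The answers prescribe the action of each $g_j$ on a set of at most $m$ strings. Their labels lie in a nondegenerate subspace $Z_j\subset\mathbb F_2^{2n}$ of dimension $2m$. Reveal in addition the action of $g_j$ on all the strings with labels in $Z_j$, and condition on this information. The matrices $g_j$ remain independent, each being uniform among the Clifford matrices with the revealed action.

Choose a Clifford matrix $h_j'$ which sends $Z_j$ to the labels of the strings supported on the first $m$ qubits. Choose $h_j$ such that $h_jh_j'$ has the revealed action. Then $h_j^*g_jh_j'^*$ commutes with all the strings on the first $m$ qubits. Hence, up to a phase,
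$$g_j=h_j(1\otimes g_j')h_j',$$
where the $g'_j$ are independent uniform Clifford matrices on $n-m$ qubits.

Absorb the $h_j$ and $h_j'$ into the letters. A letter at a pinch is merely conjugated by a Clifford matrix, so its norm $\|\cdot\|_{\mathsf P}$ does not change. Now cut each letter into $2^m\times2^m$ blocks of size $N2^{-m}$. The blocks are contractions. A matrix unit on $m$ qubits is an average of Pauli strings with phases, so each block of $X$ has Pauli coefficients at most $2^m\|X\|_{\mathsf P}$.

Thus $\mathrm{tr}\,W$ is $2^{-m}$ times a sum of $2^{mk}$ normalized traces of words in the $g_j'$. Each of these words has parameter $\delta$ at most $2^m\delta(W)$. Theorem 3.1 and the triangle inequality in $L^2$ conclude the proof. ∎

### 5.2. The general theorem

Without flatness, the limit can be random. For instance, two Pauli strings other than the identity end up commuting with probability close to $1/2$, and anticommuting otherwise. It is convenient to work in an ultraproduct.

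Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $(\mathcal M,\tau)$ be the tracial ultraproduct of the algebras $M_{2^n}(\mathbb C)$. The *Pauli algebra* $\mathcal P\subset\mathcal M$ is the von Neumann algebra generated by the classes of sequences of Pauli strings. These classes form an orthonormal basis of $L^2(\mathcal P)$, so the conditional expectation onto $\mathcal P$ is
$$\mathsf E(x)=\sum_P\tau(xP)P .$$
A family is flat along $\omega$ exactly when $\mathsf E$ takes scalar values on the algebra it generates.

Fix $r\geq1$. Let $\Omega$ be the Loeb ultraproduct [15] of the finite probability spaces carrying $(g_1,\dots,g_r)$. We need only the following property: if random variables $f_n$ are uniformly bounded, then $\lim_\omega f_n$ is measurable on $\Omega$, with integral $\lim_\omega\mathbb Ef_n$. Each point of $\Omega$ defines unitaries $g_1,\dots,g_r\in\mathcal M$.

**Theorem 5.2.** *Let $\mathcal A$ be a countably generated von Neumann subalgebra of $\mathcal M$. For almost every point of $\Omega$, there is a countably generated von Neumann algebra $\mathcal A_g$, with $\mathcal A\subset\mathcal A_g\subset\mathcal M$, which has the following properties.*

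1. *The set $\mathcal P_g=\mathsf E(\mathcal A_g)$ is a von Neumann subalgebra of $\mathcal A_g$. It is generated by Pauli strings and normalized by each $g_j$.*
2. *If the letters of a word $W$ belong to $\mathcal A_g$ and satisfy $\mathsf E(X_t)=0$ at every pinch, then $\tau(W)=0$.*
3. *The algebras $\mathcal A_g,\ g_1\mathcal A_gg_1^*,\dots,g_r\mathcal A_gg_r^*$ are free with amalgamation over $\mathcal P_g$.*

*Proof.* We define a countable set of sequences of random matrices, called *terms*. Some of them, called *Pauli terms*, take their values in $\pm\mathsf P$. They are generated by the following rules:

- the identity and countably many bounded deterministic sequences representing generators of $\mathcal A$ are terms;
- the terms form a $*$-algebra over $\mathbb Q(i)$;
- if $Y$ is a term and $J\geq1$, then $P_J(Y)$ is a Pauli term (take the identity when $J>N^2$);
- if $P$ is a Pauli term, so are $g_jPg_j^*$ and $g_j^*Pg_j$.

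By induction, each term is uniformly bounded and is determined by a number of queries which does not depend on $n$. At a point of $\Omega$, let $\mathcal A_g$ be generated by the terms, and let $\mathcal P_g$ be generated by the Pauli terms. The last rule shows that each $g_j$ normalizes $\mathcal P_g$.

Let $Y$ be a term. Every string $P$ with $\tau(YP)\neq0$ is the class of some $P_J(Y)$. Hence the class of $H_J(Y)$ belongs to $\mathcal P_g$ and converges to $\mathsf E(Y)$ in $\|\cdot\|_2$ as $J\to\infty$, with bounded operator norm. Thus $\mathsf E(Y)\in\mathcal P_g$. By continuity $\mathsf E(\mathcal A_g)=\mathcal P_g$, which proves the first assertion.

For the second assertion, fix terms $Y_1,\dots,Y_k$ and the pattern of a word. Let $W_J$ be the word whose letter is $Y_t-H_J(Y_t)$ at a pinch and $Y_t$ elsewhere. Computing $H_J(Y_t)$ from $Y_t$ requires no further query. Therefore (2) and Theorem 5.1 give
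$$\int_\Omega|\tau(W_J)|^2\le\frac cJ,$$
with $c$ independent of $J$. Letting $J\to\infty$, Fatou's lemma shows that the word with letters $Y_t-\mathsf E(Y_t)$ at the pinches has trace zero almost everywhere.

There are countably many choices of terms and patterns, so this holds for all of them outside one null set. By Kaplansky's density theorem, every element of $\mathcal A_g$ is a limit in $\|\cdot\|_2$ of a bounded sequence of terms. The trace of a word is $\|\cdot\|_2$-continuous in its letters on bounded sets, and the second assertion follows.

Finally, put $g_0=1$. Let $a_s=g_{i_s}x_sg_{i_s}^*$ for $1\le s\le\ell$, where $x_s\in\mathcal A_g$, $\mathsf E(x_s)=0$ and $i_s\ne i_{s+1}$. Let $p\in\mathcal P_g$. If $\ell=1$ and $i_1=0$, then $\tau(a_1p)=0$. Otherwise, after moving $x_1$ to the end when $i_1=0$, the product $a_1\cdots a_\ell p$ is a word as in the second assertion. So $\tau(a_1\cdots a_\ell p)=0$ in all cases, which is the third assertion. ∎

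**Remark 5.1.** The second assertion is the relation which characterizes reduced HNN extensions [19]. It determines the trace of every word. Indeed, at a pinch we write $X=(X-\mathsf E(X))+\mathsf E(X)$, and since $g_j^{\pm1}\mathsf E(X)g_j^{\mp1}\in\mathcal P_g$, the second part produces a shorter word. The only data needed are the trace on $\mathcal A_g$ and the action of the $g_j$ on $\mathcal P_g$.

## 6. Some examples and consequences

### 6.1. Extensive observables

Define the *influence* of $X$ by
$$\mathrm{Inf}(X)=\max_Q\|X-QXQ\|_2,$$
where $Q$ ranges over the Pauli strings supported on one qubit. For example, let $H=n^{-1/2}\sum_ih_i$, where the $h_i$ are uniformly bounded and each qubit lies in the support of boundedly many of them. Then $\mathrm{Inf}(H)=O(n^{-1/2})$.

**Theorem 6.1.** *Let $H$ and $H'$ be sequences of self-adjoint matrices whose influences tend to zero, and whose empirical spectral measures converge weakly to $\mu$ and $\nu$. Then the empirical spectral measure of $H+gH'g^*$ converges weakly in probability to $\mu\boxplus\nu$.*

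*Proof.* Every string $P\neq1$ anticommutes with some one-qubit string $Q$, and then $2\,\mathrm{tr}(XP)=\mathrm{tr}((X-QXQ)P)$. Hence $\|X^\circ\|_{\mathsf P}\le\frac12\mathrm{Inf}(X)$. Moreover,
$$\mathrm{Inf}(XY)\le\|X\|\,\mathrm{Inf}(Y)+\|Y\|\,\mathrm{Inf}(X).$$
So a family whose influences tend to zero is flat.

Let $f_R(x)=\max(-R,\min(x,R))$. A $1$-Lipschitz function is also $1$-Lipschitz on self-adjoint matrices for the norm $\|\cdot\|_2$, so $\mathrm{Inf}(f_R(H))\le\mathrm{Inf}(H)$. By Theorem 4.1, the conclusion holds for $f_R(H)$ and $f_R(H')$.

The rank of $H-f_R(H)$ is the number of eigenvalues of $H$ outside $[-R,R]$, and similarly for $H'$. A perturbation of rank $\varepsilon N$ changes the spectral distribution function by at most $\varepsilon$. We conclude by letting $R\to\infty$, since $\boxplus$ is weakly continuous [3]. ∎

### 6.2. Two layers of non-Clifford gates

For a unitary matrix $V$, let
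$$\eta(V)=N^{-2}\sum_{P,Q\in\mathsf P}|\mathrm{tr}(PVQV^*)|^4=N^{-2}\sum_{Q\in\mathsf P}\Phi(VQV^*).$$
We have $\eta(V)=\eta(V^*)$, and $\eta$ is multiplicative under tensor products. The gate $\mathsf T=\mathrm{diag}(1,e^{i\pi/4})$ fixes $1$ and $\sigma_z$, and sends $\sigma_x$ and $\sigma_y$ to $(\sigma_y\pm\sigma_x)/\sqrt2$. Thus
$$\eta(\mathsf T^{\otimes m}\otimes1)=(3/4)^m .$$

**Theorem 6.2.** *Let $V$ be a deterministic sequence of unitary matrices, and let $U=g_1Vg_2Vg_3$. The families $\mathbf A$ and $U\mathbf BU^*$ are asymptotically free for all $\mathbf A$ and $\mathbf B$ if and only if $\eta(V)\to0$.*

*Proof.* For a polynomial $A$ in $\mathbf A$ and a polynomial $B$ in $\mathbf B$, set
$$A'=V^*g_1^*Ag_1V,\qquad B'=Vg_3Bg_3^*V^*.$$
A trace of a product of matrices $A$ and $UBU^*$ equals the corresponding trace in the matrices $A'$ and $g_2B'g_2^*$.

Suppose that $\eta(V)\to0$. By Lemma 6.1 below, applied to $V$ and to $V^*$, the norms $\|A'\|_{\mathsf P}$ and $\|B'\|_{\mathsf P}$ tend to zero in probability whenever $A$ and $B$ are centered. Applying Theorem 3.1 conditionally on $g_1$ and $g_3$ proves asymptotic freeness.

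Conversely, take $A=B=\sigma_z\otimes1$. A uniform Clifford conjugate of this string is, up to sign, uniform on $\mathsf P\setminus\{1\}$. Hence $\Phi(A')$ and $\Phi(B')$ are independent, with mean $(N^2\eta(V)-1)/(N^2-1)$. Proposition 3.1 gives
$$\mathbb E\,\big|\mathrm{tr}\big((AUBU^*)^2\big)\big|^2\geq\eta(V)^2-o(1).$$
Asymptotic freeness therefore forces $\eta(V)\to0$. ∎

It remains to prove the lemma used above.

**Lemma 6.1.** *If $\eta(V)\to0$ and $X$ is a sequence of traceless contractions, then $\|VgXg^*V^*\|_{\mathsf P}\to0$ in probability.*

*Proof.* Fix $J$, and write $X=H_J(X)+X'$. The first part is a combination of at most $2^J$ strings $Q\neq1$, with coefficients of modulus at most $1$. Each of them satisfies
$$\mathbb E\|VgQg^*V^*\|_{\mathsf P}^4\le\mathbb E\,\Phi(VgQg^*V^*)\le2\eta(V).$$
So the contribution of $H_J(X)$ tends to zero.

For the second part, let $Y=VgX'g^*V^*$ and $\widetilde P=V^*PV$. By (1),
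$$\|Y\|_{\mathsf P}^4\le N^{-2}\sum_{P\in\mathsf P}\big|\mathrm{tr}(gX'g^*\,\widetilde P\,gX'^*g^*\,\widetilde P)\big|^2 .$$
By (2), $\|X'\|\le2$ and $\|X'\|_{\mathsf P}\le J^{-1/2}$. By the Cauchy–Schwarz inequality, the average of $\|\widetilde P\|_{\mathsf P}^2$ over $P$ is at most $\eta(V)^{1/2}$. Theorem 3.1 with $k=4$ gives, for an absolute constant $c$,
$$\mathbb E\|Y\|_{\mathsf P}^4\le c\,\big(J^{-1}+\eta(V)^{1/2}+N^{-2}\big).$$
We let $n\to\infty$ and then $J\to\infty$. ∎

**Remark 6.1.** One layer of $\mathsf T$ gates is never enough, whatever its size. Let $U=h(\mathsf T^{\otimes m}\otimes1)h'$, with any Clifford matrices $h$ and $h'$. Since $(\sigma_y\pm\sigma_x)/\sqrt2$ is a Clifford gate, $UQU^*$ is a Clifford matrix of square $1$ for every string $Q$. By Remark 4.1, $(PUQU^*)^8=1$ for all strings $P$ and $Q$, which rules out freeness.

## 7. Conclusion

Large Pauli coefficients are the only obstruction to asymptotic freeness under the Clifford group, and amalgamating over the corresponding Pauli matrices removes this obstruction. Our results concern traces of words. We leave the following questions open.

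1. Do the operator norms of polynomials in independent uniform Clifford matrices converge to those of the same polynomials in free Haar unitaries?
2. Theorem 3.1 is informative for words of length up to a small multiple of $\sqrt{\log(1/\delta)}$. Does a similar bound hold up to lengths of order $\log(1/\delta)$?
3. For qudits of odd prime dimension, the parity operator has vanishing Pauli coefficients, although two of its Clifford conjugates generate a finite dihedral group. Are the Pauli matrices and their products with the parity operator the only obstructions in this case?
4. What is the smallest depth at which a random Clifford circuit makes all flat families free?

## References

[1] G. W. Anderson and B. Farrell, *Asymptotically liberating sequences of random unitary matrices*, Adv. Math. 255 (2014).

[2] B. Au, G. Cébron, A. Dahlqvist, F. Gabriel and C. Male, *Freeness over the diagonal for large random matrices*, Ann. Probab. 49 (2021).

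[3] H. Bercovici and D. Voiculescu, *Free convolution of measures with unbounded support*, Indiana Univ. Math. J. 42 (1993).

[4] L. Bittel, J. Eisert, L. Leone, A. A. Mele and S. F. E. Oliviero, *A complete theory of the Clifford commutant*, arXiv:2504.12263.

[5] L. Bittel and L. Leone, *Operational interpretation of the stabilizer entropy*, arXiv:2507.22883.

[6] A. Buchholz, *Operator Khintchine inequality in non-commutative probability*, Math. Ann. 319 (2001).

[7] B. Collins and P. Śniady, *Integration with respect to the Haar measure on unitary, orthogonal and symplectic group*, Comm. Math. Phys. 264 (2006).

[8] S. Cusumano, G. Esposito and A. Hamma, *Probes of chaos over the Clifford group and approach to Haar values*, arXiv:2603.29695.

[9] N. Dowling, P. Kos and X. Turkeshi, *Magic resources of the Heisenberg picture*, Phys. Rev. Lett. 135 (2025).

[10] M. Fava, J. Kurchan and S. Pappalardi, *Designs via free probability*, Phys. Rev. X 15 (2025).

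[11] D. Gross, S. Nezami and M. Walter, *Schur–Weyl duality for the Clifford group with applications: property testing, a robust Hudson theorem, and de Finetti representations*, Comm. Math. Phys. 385 (2021).

[12] J. Haferkamp, F. Montealegre-Mora, M. Heinrich, J. Eisert, D. Gross and I. Roth, *Efficient unitary designs with a system-size independent number of non-Clifford gates*, Comm. Math. Phys. 397 (2023).

[13] F. R. Kschischang and V. Sorokine, *On the trellis structure of block codes*, IEEE Trans. Inform. Theory 41 (1995).

[14] L. Leone, S. F. E. Oliviero, Y. Zhou and A. Hamma, *Quantum chaos is quantum*, Quantum 5 (2021).

[15] P. A. Loeb, *Conversion from nonstandard to standard measure spaces and applications in probability theory*, Trans. Amer. Math. Soc. 211 (1975).

[16] J. A. Mingo and R. Speicher, *Sharp bounds for sums associated to graphs of matrices*, J. Funct. Anal. 262 (2012).

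[17] G. Nebe, E. M. Rains and N. J. A. Sloane, *The invariants of the Clifford groups*, Des. Codes Cryptogr. 24 (2001).

[18] D. A. Roberts and B. Yoshida, *Chaos and complexity by design*, J. High Energy Phys. 2017, no. 4, 121.

[19] Y. Ueda, *HNN extensions of von Neumann algebras*, J. Funct. Anal. 225 (2005).

[20] D. Voiculescu, *Limit laws for random matrices and free products*, Invent. Math. 104 (1991).

[21] D. Voiculescu, *A strengthened asymptotic freeness result for random matrices with applications to free entropy*, Int. Math. Res. Not. 1998, no. 1.

[22] Z. Webb, *The Clifford group forms a unitary 3-design*, Quantum Inf. Comput. 16 (2016).

[23] G. A. L. White, J. Eisert and N. Dowling, *Exact operator complexity measures from random matchgate unitaries*, arXiv:2609.38300.

[24] H. Zhu, R. Kueng, M. Grassl and D. Gross, *The Clifford group fails gracefully to be a unitary 4-design*, arXiv:1609.08172.
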